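# A short proof of Ringel's theorem on the shift orbits of graded Kronecker modules.

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graded Kronecker module is a finite-dimensional representation of the $n$-regular tree, $n\ge 3$, with a bipartite orientation. Ringel has described how the support of a regular indecomposable module changes under the shift functor $\sigma$: it contracts towards a vertex, then travels along a path of bounded length, and then expands. We derive this from a single identity. If $S_t$ is the set of sinks in the support of $\sigma^tM$, then the set of neighbors of $S_t$ is $S_{t-1}\cup S_{t+1}$. The same identity gives short proofs of Ringel's results on Auslander-Reiten components, and reduces his existence theorem to two constructions.

## 1. Introduction.

We work over an arbitrary field $k$ and fix $n\ge 3$. The $n$-regular tree $T(n)$ has two bipartite orientations, that is, orientations with only sinks and sources. By a *module* we mean a finite-dimensional $k$-representation of $T(n)$ with one of these orientations; these are the *graded Kronecker modules*. The words sink and source always refer to the orientation of the module under consideration. Paths in $T(n)$ ignore the orientation and do not backtrack.

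The support $T(M)$ of an indecomposable module $M$ is a finite tree. Its longest paths are the *diameter paths*. If they have length $2r$ or $2r+1$, then $r$ is the *radius* of $M$, and their common middle vertex or middle edge is the *center* of $M$. One calls $M$ a *sink module* if both ends of a diameter path are sinks, a *source module* if both are sources, and a *flow module* otherwise. This is the *type* of $M$.

Reflecting at all sinks gives the *shift functor* $\sigma$, and reflecting at all sources gives $\sigma^-$; negative powers of $\sigma$ stand for powers of $\sigma^-$. An indecomposable module is *regular* if no power of $\sigma$, positive or negative, sends it to zero. The terminology and the following four theorems are due to Ringel [R], and we keep his numbering. The first one is the main result.

**Theorem 1.** *Among the sink modules in the shift orbit of a regular indecomposable module $M$, exactly one has least radius. Call it $M_0$, call its radius $r_0=r_0(M)$, and put $M_i=\sigma^iM_0$ for $i\in\mathbb Z$. Then $r_0\ge 1$, and there is a path $\pi(M)=(a_0,\dots,a_b)$ with $0\le b\le r_0$ such that:*

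1. *$M_{-i}$ is a sink module of radius $r_0+i$ with center $a_0$, for all $i\ge0$;*
2. *$M_i$ is a flow module of radius $r_0-1$ with center $\{a_{i-1},a_i\}$, for $1\le i\le b$;*
3. *$M_{b+1+i}$ is a source module of radius $r_0+i$ with center $a_b$, for all $i\ge 0$.*

*In the orientation of $M_0$, the vertex $a_0$ is a sink if and only if $r_0$ is even.*

The *index* of $M_i$ is $\iota(M_i)=i$.

**Theorem 2.** *For every path $\pi$ of length $b\ge0$ and every integer $r\ge\max\{1,b\}$, some regular indecomposable module $M$ satisfies $\pi(M)=\pi$ and $r_0(M)=r$.*

The parity condition imposed in [R] only records the orientation of $M_0$, which is forced by the last assertion of Theorem 1.

**Theorem 3.** *An irreducible map $M\to M'$ between regular indecomposable modules lowers the index by one.*

**Theorem 4.** *Let $0\to X\to Y\oplus Y'\to Z\to 0$ be an Auslander-Reiten sequence, with $X,Y,Y',Z$ regular indecomposable and $\dim Y<\dim Y'$. Then $Y$ and $Y'$ have the same type and the same center, and the radius of $Y'$ exceeds that of $Y$ by $2$.*

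The proof of Theorem 1 in [R] follows the diameter paths of $T(M)$ under $\sigma$. It distinguishes six transitions between the types, uses a notion of completeness for modules, and introduces a further invariant to bound the number of flow modules. Liu's later papers [L1, L2] quote the theorem from [R], and we are not aware of another proof.

Our approach is to look only at the sinks in the support. The distance to the farthest sink in $T(\sigma^tM)$ is a function $e_t$ on the tree, and these functions satisfy
$$\max\{e_{t-1},e_{t+1}\}=e_t+1 .$$
The types, radii and centers, and the order in which they occur, can be read off from this recursion. The only further argument needed is a short one for the bound $b\le r_0$.

Section 2 recalls two classical facts, and section 3 contains the whole proof of Theorem 1. Theorems 3 and 4 are proved in section 4, and Theorem 2 in section 5. No result of [R] is used.

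## 2. Preliminaries.

**(2.1) Eccentricities.** We regard $T(n)$ as a metric space with edges of length $1$ and distance $d$. For a finite non-empty set $S$ of vertices and a point $x$, put
$$e_S(x)=\max_{y\in S}d(x,y).$$
The following is a well-known form of Jordan's theorem on the center of a tree [J].

**Lemma 1.** *Let $y,y'\in S$ have the largest possible distance, say $2\rho$, and let $c$ be the point halfway between them. Then $e_S(x)=d(x,c)+\rho$ for all points $x$.*

Proof. At least one of the geodesics from $x$ to $y$ and to $y'$ runs through $c$. Therefore
$$\max\{d(x,y),d(x,y')\}=d(x,c)+\rho ,$$
and so $e_S(x)\ge d(x,c)+\rho$. Taking $x\in S$ in the displayed equality shows that $S$ lies within distance $\rho$ of $c$. The triangle inequality now gives $e_S(x)\le d(x,c)+\rho$. $\square$

Thus $e_S$ attains its minimum only at $c$, and the minimum is $\rho$. We call $c$ the *midpoint* and $\rho$ the *half-diameter* of $S$. If $S$ is the support of an indecomposable module, then $c$ is its center (or the midpoint of its central edge) and $\lfloor\rho\rfloor$ is its radius. If $S$ consists of sinks only, then $2\rho$ is even, so $\rho$ is an integer and $c$ is a vertex.

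We write $N(S)$ for the set of vertices with a neighbor in $S$. Since every vertex has a neighbor which is farther from $x$ by $1$, we have
$$e_{N(S)}=e_S+1,\qquad e_{S\cup S'}=\max\{e_S,e_{S'}\}.$$

**(2.2) The shift functor.** We need the basic properties of reflection functors [BGP]; as supports are finite, only finitely many reflections matter for any given module. The functor $\sigma$ reverses the orientation and does not change the vector spaces at the sources.

Let $X$ be indecomposable. Then $\sigma X=0$ if and only if $X$ is the simple module at a sink. In all other cases $\sigma X$ is indecomposable, $\sigma^-\sigma X\cong X$, and for each sink $x$ there is an exact sequence
$$0\longrightarrow(\sigma X)_x\longrightarrow\bigoplus_{d(x,y)=1}X_y\longrightarrow X_x\longrightarrow 0. \tag{E}$$
The dual statements hold for $\sigma^-$. In particular, if $M$ is regular, then all $\sigma^tM$ are indecomposable, and $\sigma(\sigma^tM)\cong\sigma^{t+1}M$ for all $t\in\mathbb Z$.

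## 3. Proof of Theorem 1.

Let $M$ be regular indecomposable. For the moment put $M_t=\sigma^tM$; we will renumber at the end. Let $S_t$ be the set of sinks in $T(M_t)$. Since $\sigma$ keeps the spaces at the sources and turns these vertices into sinks, the set of sources in $T(M_t)$ is $S_{t+1}$.

**Lemma 2.** *For all $t$, we have $N(S_t)=S_{t-1}\cup S_{t+1}$.*

Proof. All three sets consist of sinks for $M_{t-1}$. For such a sink $x$, consider (E) with $X=M_{t-1}$. Its three terms are non-zero precisely when $x\in S_{t+1}$, $x\in N(S_t)$ and $x\in S_{t-1}$, respectively. The middle term is non-zero if and only if one of the outer terms is. $\square$

No $S_t$ is empty, since otherwise $S_{t+1}\subseteq N(S_t)$ would be empty as well, and $M_t=0$. Let $c_t$ be the midpoint of $S_t$ (a vertex), let $\rho_t$ be its half-diameter (an integer), and put $e_t=e_{S_t}$. Lemmas 1 and 2 give
$$e_t(x)=d(x,c_t)+\rho_t,\qquad\qquad \max\{e_{t-1},e_{t+1}\}=e_t+1. \tag{$*$}$$

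**Lemma 3.** *For each $t$, exactly one of the following holds.*

(a) *$c_{t+1}=c_t$ and $\rho_{t+1}=\rho_t-1$. Then $M_t$ is a sink module of radius $\rho_t$ with center $c_t$.*

(b) *$d(c_t,c_{t+1})=1$ and $\rho_{t+1}=\rho_t$. Then $M_t$ is a flow module of radius $\rho_t$ with center $\{c_t,c_{t+1}\}$.*

(c) *$c_{t+1}=c_t$ and $\rho_{t+1}=\rho_t+1$. Then $M_t$ is a source module of radius $\rho_{t+1}$ with center $c_t$.*

Proof. By $(*)$ we have $e_{t+1}(c_t)\le\rho_t+1$ and $e_t(c_{t+1})\le\rho_{t+1}+1$. Together these say
$$d(c_t,c_{t+1})+|\rho_{t+1}-\rho_t|\le 1 .$$
The left side is not $0$, because a sink and a source cannot have the same distance from the vertex $c_t$. This leaves the three cases.

Now $e_{T(M_t)}=\max\{e_t,e_{t+1}\}$. In case (a) this function is $e_t$. Hence $M_t$ has center $c_t$ and radius $\rho_t$, and only sinks of $T(M_t)$ reach the distance $\rho_t$ from $c_t$. Case (c) is symmetric. In case (b) the function has its minimum $\rho_t+\frac12$ at the midpoint of the edge $\{c_t,c_{t+1}\}$, so the diameter is $2\rho_t+1$. $\square$

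Thus $M_t$ is a sink module if and only if $e_{t+1}=e_t-1$, and a source module if and only if $e_{t+1}=e_t+1$. The recursion $(*)$ has three immediate consequences.

- **(i)** *If $M_t$ is a sink module, so is $M_{t-1}$.* Indeed, $e_{t+1}=e_t-1$ forces $e_{t-1}=e_t+1$.
- **(ii)** *If $M_{t-1}$ is a source module, so is $M_t$.* Indeed, $e_{t-1}=e_t-1$ forces $e_{t+1}=e_t+1$.
- **(iii)** *If $M_{t-1}$ and $M_t$ are flow modules, then $c_{t-1}\ne c_{t+1}$.* Otherwise $e_{t-1}=e_{t+1}$, so both equal $e_t+1$, and $M_t$ is a source module.

By Lemma 3, consecutive flow modules have the same radius. It remains to bound their number.

**Lemma 4.** *If $b\ge 1$ consecutive modules in the orbit are flow modules of radius $\rho$, then $b\le\rho+1$.*

Proof. Say these modules are $M_1,\dots,M_b$, so that $\rho_1=\dots=\rho_{b+1}=\rho$. Since $e_2(c_1)=\rho+1$, some $y_2\in S_2$ has distance $\rho+1$ from $c_1$. As $n\ge3$, every vertex has a neighbor which is farther both from $c_1$ and from $c_{b+1}$. Starting at $y_2$ and always passing to such a neighbor, we obtain vertices $y_2,y_3,\dots$ with
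$$d(c_1,y_t)=\rho+t-1,\qquad d(c_{b+1},y_t)\ge t-2 .$$
Suppose that $y_t\in S_t$, where $2\le t\le b$. Then $y_{t+1}\in S_{t-1}\cup S_{t+1}$ by Lemma 2. But $y_{t+1}\notin S_{t-1}$, because
$$e_{t-1}(c_1)=\rho+d(c_1,c_{t-1})\le\rho+t-2<d(c_1,y_{t+1}).$$
Hence $y_{t+1}\in S_{t+1}$. By induction $y_{b+1}\in S_{b+1}$, and so $b-1\le d(c_{b+1},y_{b+1})\le\rho$. $\square$

Proof of Theorem 1. By (i) and (ii), the numbers $t$ with $M_t$ a sink module form an initial segment of $\mathbb Z$, and those with $M_t$ a source module form a final segment. Neither segment is all of $\mathbb Z$, since $\rho_t\ge0$ cannot decrease indefinitely in either direction. Then neither is empty, since otherwise there would be infinitely many consecutive flow modules, contrary to Lemma 4.

Renumber so that $M_0$ is the last sink module, and let $M_{b+1}$ be the first source module, where $b\ge 0$. Put $r_0=\rho_0$, and $a_i=c_{i+1}$ for $0\le i\le b$. By Lemma 3 and (iii), the sequence $(a_0,\dots,a_b)$ is a path, and $c_t$ and $\rho_t$ are as follows:

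$$\begin{array}{c|ccc}
 & t\le 0 & 1\le t\le b+1 & t\ge b+2\\ \hline
c_t & a_0 & a_{t-1} & a_b\\
\rho_t & r_0-t & r_0-1 & r_0+t-b-2
\end{array}$$

Lemma 3 translates this table into the assertions (1), (2) and (3). By (1), $M_0$ is the only sink module of least radius. We have $r_0=\rho_1+1\ge1$, and $b\le r_0$ by Lemma 4. Finally, $a_0=c_0$ has distance $r_0$ from some vertex of $S_0$, and that vertex is a sink for $M_0$. This gives the assertion on parity. $\square$

## 4. Auslander-Reiten components (Proof of Theorem 3 and Theorem 4).

We use the same two general results as [R]. The Auslander-Reiten translation is $\tau=\sigma^2$ [Gab], and every regular component has the shape $\mathbb Z\mathbb A_\infty$ ([BLP], see also [Bi, Corollary 7.2]).

Explicitly, the modules of a regular component can be labeled $F[l]$, where $l\ge1$ and $F=F[1]$ runs through the $\tau$-orbit of its quasi-simple modules. We have $\tau(F[l])=(\tau F)[l]$, and the Auslander-Reiten sequences are
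$$0\to(\tau F)[l]\to F[l+1]\oplus(\tau F)[l-1]\to F[l]\to0,$$
where $(\tau F)[0]=0$. By induction on $l$, the dimension vector of $F[l]$ is the sum of those of $F,\tau F,\dots,\tau^{l-1}F$.

**Proposition.** *For all $t$, the modules $\sigma^t(F[l])$ and $\sigma^{t+l-1}F$ have the same type and center, and the radius of the first exceeds that of the second by $l-1$. In particular,*
$$\iota(F[l])=\iota(F)+l-1,\qquad r_0(F[l])=r_0(F)+l-1,\qquad\pi(F[l])=\pi(F).$$

Proof. Let $S_t,c_t,\rho_t$ be defined by $\sigma^tF$, and $S'_t,c'_t,\rho'_t$ by $\sigma^t(F[l])$. For even $t$, the support of $\sigma^t(F[l])$ is the union of the supports of $\sigma^{t+2j}F$ with $0\le j<l$. Separating sinks and sources, we obtain the first equality below for all $t$:
$$S'_t=S_t\cup S_{t+2}\cup\dots\cup S_{t+2l-2}=N^{l-1}(S_{t+l-1}).$$
The second equality is Lemma 2, applied repeatedly. By (2.1), $c'_t=c_{t+l-1}$ and $\rho'_t=\rho_{t+l-1}+l-1$. Now apply Lemma 3. $\square$

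Proof of Theorem 3. An irreducible map is of the form $(\tau F)[l]\to F[l+1]$ or $F[l+1]\to F[l]$. The modules $(\tau F)[l]$, $F[l+1]$ and $F[l]$ have the indices $\iota(F)+l+1$, $\iota(F)+l$ and $\iota(F)+l-1$, respectively. $\square$

Proof of Theorem 4. We have $Y=(\tau F)[l-1]$ and $Y'=F[l+1]$ for some $F$ and some $l\ge2$. Both have the type and the center of $\sigma^lF$. Their radii exceed that of $\sigma^lF$ by $l-2$ and by $l$, respectively. $\square$

## 5. Examples (Proof of Theorem 2).

By the Proposition, passing from $F[l]$ to $F[l+1]$ raises $r_0$ by one and keeps $\pi$. It is therefore enough to treat $r=\max\{1,b\}$. Write $\pi=(a_0,\dots,a_b)$, $p=a_0$ and $q=a_b$. Both modules used below also occur in [R, section 5], the second one for $n=3$.

Let $P_0(x)$ and $Q_0(x)$ be the simple modules at $x$ for the orientations in which $x$ is a sink and a source, respectively. By (2.2), the indecomposable modules which are not regular are the modules $P_s(x)=\sigma^{-s}P_0(x)$ and $Q_s(x)=\sigma^sQ_0(x)$ with $s\ge0$.

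Induction with (E) and its dual shows that these modules have dimension $1$ at all vertices at distance $s$ from $x$, and vanish farther out. The vertices at distance $s$ are sinks for $P_s(x)$ and sources for $Q_s(x)$. Being connected, the support is the whole ball $B_s(x)$ of radius $s$ around $x$.

**I. Case $r=b\ge1$.** Extend $P_{b-1}(p)$ to a module $M_1$ by putting $k$ at the source $q$ and an isomorphism on the arrow $q\to a_{b-1}$. This does not change the endomorphism ring, so $M_1$ is indecomposable. Its support has the odd diameter $2b-1$, so $M_1$ is regular. Put $M_t=\sigma^{t-1}M_1$.

By (E), $\sigma$ acts by a linear map on the dimension vectors of the indecomposable modules which it does not annihilate. Hence
$$\mathbf{dim}\,M_1=\mathbf{dim}\,P_{b-1}(p)+\mathbf{dim}\,Q_0(q)\qquad\text{implies}\qquad\mathbf{dim}\,M_b=\mathbf{dim}\,P_0(p)+\mathbf{dim}\,Q_{b-1}(q).$$
So $S_1$ is the set of sinks of $M_1$ in $B_{b-1}(p)$, and $S_{b+1}$ is the set of sources of $M_b$ in $B_{b-1}(q)$. This gives $c_1=p$, $\rho_1=b-1$ and $c_{b+1}=q$.

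Since $d(p,q)=b$, Lemma 3 shows that $M_1,\dots,M_b$ are flow modules of radius $b-1$ and that $(c_1,\dots,c_{b+1})=\pi$. Thus $r_0=b$, and by Theorem 1 there are no further flow modules. Hence $\pi(M_1)=\pi$.

**II. Case $b=0$, $r=1$.** Let $p$ be a source. Define $M_0$ by putting $k^2$ at $p$ and $k$ at three of its neighbors, using three non-zero maps with pairwise different kernels. This is the largest indecomposable representation of a quiver of type $\mathbb D_4$. It is regular, since the modules $P_1(x)$ and $Q_1(x)$ have dimension $1$ at their center.

Here $S_0$ consists of three neighbors of $p$, $S_1=\{p\}$, and by (E) the set $S_2$ consists of all neighbors of $p$. By Lemma 3, $M_0$ is a sink module of radius $1$ with center $p$, and $\sigma M_0$ is a source module. Hence $r_0(M_0)=1$ and $\pi(M_0)=(p)$. $\square$

## 6. Three remarks.

**Remark 1.** Sections 2 and 3 apply word for word to any locally finite tree in which every vertex has at least three neighbors. The third neighbor is needed only in Lemma 4, and there it is essential: for $n=2$, the shift moves an indecomposable module of length $2$ along the line forever.

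**Remark 2.** Lemma 4 is the step closest to Ringel's proof. The idea that the support keeps growing outwards from a source leaf, and has to branch when $n\ge3$, underlies [R, Lemma 2]. The recursion for dimension vectors contained in (E) goes back to [BGP], and Fahr and Ringel studied it on $T(3)$ in [FR]. What we add is the passage to the sets $S_t$ and to the recursion $(*)$.

**Remark 3.** Liu [L1] has shown that the middle term of the Auslander-Reiten sequence ending in a regular indecomposable module $Z$ has the type and center of $\sigma Z$, and radius larger by one. The Proposition in section 4 is a statement of the same kind. For $l=2$ it is Liu's result for quasi-simple $Z$.
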